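# The binary–ternary Boltzmann equation near vacuum: the critical soft potential and optimal polynomial weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ampatzoglou, Gamba, Pavlović and Tasković proved global well-posedness of the binary–ternary Boltzmann equation for data below a small Gaussian, when $\gamma_2\in(1-d,1]$ and $\gamma_3\in(1-2d,1]$. In dimension three we reach the excluded endpoint $\gamma_2=-2$, where the collision frequency decays only like $1/t$. Small smooth data give unique global solutions, and every such solution thermalizes as it disperses. In the original range of exponents, we replace Gaussian decay by optimal polynomial decay and remove the smallness condition from the uniqueness statement. Both results allow every integrable angular kernel.

## 1. Setting and results

### 1.1 The equation

We study
$$\partial_tf+v\cdot\nabla_xf=Q_2(f,f)+Q_3(f,f,f),\qquad f(0)=f_0,\qquad z=(x,v)\in\mathbb R^{2d}.\tag{1.1}$$
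A particle with velocity $v_0=v$ collides with $n=1$ or $n=2$ partners. Put
$$u=(v_j-v)_{j=1}^n\in\mathbb R^{nd},\qquad r^2=\sum_{0\le i<j\le n}|v_i-v_j|^2\approx|u|^2,\qquad \omega\in\mathbb S^{nd-1}.$$
The collision laws and kernels are those of [1].

* For $n=1$: $v_0^*=v+(u\cdot\omega)\omega$, $v_1^*=v_1-(u\cdot\omega)\omega$, $b=b_2(u\cdot\omega/r)$ and $\gamma=\gamma_2$.
* For $n=2$: with $c=u\cdot\omega/(1+\omega_1\cdot\omega_2)$, set $v_0^*=v+c(\omega_1+\omega_2)$ and $v_j^*=v_j-c\,\omega_j$ for $j=1,2$. Here $b=b_3(u\cdot\omega/r,\omega_1\cdot\omega_2)$ and $\gamma=\gamma_3$.

As in [1], $b_2,b_3$ are nonnegative, even in their first argument, and satisfy $\|b\|:=\sup_u\int b\,d\omega<\infty$. We call an operator *present* if its kernel is not zero almost everywhere. We have $Q_{n+1}=Q^+_{n+1}-Q^-_{n+1}$, where
$$Q_{n+1}^+(F_0,\dots,F_n)(v)=\iint r^\gamma b\prod_{j=0}^nF_j(v_j^*)\,d\omega\,du,$$
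and $Q^-_{n+1}$ is the same expression without stars.

Let $f^\#(t,x,v)=f(t,x+tv,v)$. In these variables the operators become
$$\mathcal Q^\pm_{n+1,t}(g_0,\dots,g_n)(x,v)=\iint r^\gamma b\prod_{j=0}^ng_j(x+ta_j,v-a_j)\,d\omega\,du,\tag{1.2}$$
with $a_j=v-v_j^*$ for the gain and $a_j=v-v_j$ for the loss. Put $\mathcal Q=\mathcal Q^+-\mathcal Q^-$. A *mild solution* is a measurable $f$ such that $g=f^\#$ satisfies, for every $t$,
$$g(t)=f_0+\int_0^t\big[\mathcal Q_{2,s}(g,g)+\mathcal Q_{3,s}(g,g,g)\big]ds\quad\text{a.e.},\tag{1.3}$$
with absolutely convergent gain and loss integrals. We write $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$.

### 1.2 Previous results

The main theorem of [1] assumes
$$\gamma_2\in(1-d,1],\qquad\gamma_3\in(1-2d,1],\tag{1.4}$$
and $0\le f_0\le\varepsilon e^{-\alpha_0|x|^2-\beta_0|v|^2}$ with $\varepsilon$ small. It gives a global solution with $f^\#\le C\varepsilon e^{-\alpha_0|x|^2-\beta_0|v|^2}$, unique among solutions obeying this small bound. As reported in [9], Wei and Yu [17] extended this near-vacuum result to an integrable space. Hu, Xiong and Xu [9] treat perturbations of a constant equilibrium, for $d=3$ and $\gamma_2>-3/2$.

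For the classical equation ($b_3=0$), the theory goes back to Illner and Shinbrot [10]. Polynomial weights $\langle x\rangle^{-p}\langle v\rangle^{-q}$ were introduced in [5, 16]. The version in [2] requires $d\ge3$, a bounded angular kernel, $p>1$ and $q>\max\{d-1+\gamma_2,d-1\}$. These results, the results near traveling Maxwellians [3, 4], and the global Lebesgue-space theory of [8] all lie in the range $\gamma_2>1-d$. The reason is that the collision frequency of a dispersing gas decays like $t^{-d-\gamma_2}$, and the proofs need it to be integrable.

The non-integrable regime has recently been studied for the Landau equation. Chaturvedi and Luk [6] prove linear stability of traveling Maxwellians, and Li [12] treats thermalization near vacuum. For the Boltzmann equation with $d=3$ and $\gamma_2=-2$, I know of no global well-posedness theorem near vacuum, even when $b_3=0$.

### 1.3 New results

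Put $|g|_{j,p}=\sum_{|\alpha|\le j}\|\langle z\rangle^p\partial_z^\alpha g\|_{L^\infty}$.

**Theorem 1 (the critical potential).** *Let $d=3$, $\gamma_2=-2$, $\gamma_3\in(-5,1]$ and $p>7$. There are $\varepsilon_0,C>0$ such that the following holds whenever $0\le f_0\in C^3(\mathbb R^6)$ and $\varepsilon:=|f_0|_{3,p}\le\varepsilon_0$.*

*(a) Equation (1.1) has a global nonnegative classical solution, and*
$$|f^\#(t)|_{3,p}\le C\varepsilon\langle t\rangle^{C\varepsilon},\qquad \sup_{x,v}\int\frac{f(t,x,v_1)}{|v-v_1|^2}\,dv_1\le\frac{C\varepsilon}{\langle t\rangle}.$$
*It is unique among mild solutions for which $|f^\#(t)|_{0,p}$ is locally bounded in time.*

*(b) If $Q_2$ is present, then $f^\#(t)$ converges in $L^1(\mathbb R^6)$ as $t\to\infty$. The limit has the same mass as $f_0$ and has the form*
$$\frac{\varrho(v)}{(2\pi\Theta(v))^{3/2}}\exp\Big(-\frac{|x-\bar x(v)|^2}{2\Theta(v)}\Big),\qquad \varrho\ge0,\quad\Theta>0.$$

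*(c) If $Q_2$ is present, then for every $\alpha_0>0$ there is $0\le\psi\in C_c^\infty(\mathbb R^6)$ such that, for all small $\varepsilon>0$, the solution with datum $\varepsilon\psi$ satisfies $\sup_{t,x,v}e^{\alpha_0|x|^2}f^\#=\infty$.*

Thus global well-posedness extends to the endpoint, although by (c) the Gaussian bound of [1] does not.

For the second theorem, put $\|g\|_{p,q}=\|\langle x\rangle^p\langle v\rangle^qg\|_{L^\infty}$ and
$$q_*=\max\Big\{d+\gamma_2-1,\ d+\frac{\gamma_3-1}{2}\Big\}.$$
The entry corresponding to an absent operator is omitted.

**Theorem 2 (optimal polynomial weights).** *Let $d\ge2$ and assume (1.4).*

*(a) Let $p>1$ and $q>q_*$. If $f_0\ge0$ and $\|f_0\|_{p,q}$ is small enough, then (1.1) has a global nonnegative mild solution with*
$$\sup_{t\ge0}\|f^\#(t)-f_0\|_{p,q}\le C\|f_0\|_{p,q}^2.$$
*It is unique among all mild solutions for which $\|f^\#(t)\|_{p,q}$ is locally bounded. Its gain and loss terms are integrable over $t\in(0,\infty)$ for a.e. $z$. Hence $f^\#(t)$ has an a.e. limit $f_+$, and the map $f_0\mapsto f_+$ is bi-Lipschitz for $\|\cdot\|_{p,q}$.*

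*(b) The exponents are optimal in the following sense. Let $p,q>0$. Suppose that $q\le q_*$, or that $p\le1$ and $Q_2$ is present. If $f^\#\ge c\langle x\rangle^{-p}\langle v\rangle^{-q}$ with $c>0$, then the integral of the loss term over $(0,\infty)$ is infinite a.e. In particular, (a) fails.*

Theorem 2 covers every kernel of [1] and allows data of infinite mass. For $b_3=0$ it also improves on [2]: it admits unbounded angular kernels, $d=2$, and smaller $q$ when $\gamma_2<0$. In Theorem 2 the limit stays close to $f_0$, whereas at the critical exponent it is always Gaussian in $x$.

Theorem 1 is restricted to $d=3$ and to smooth data. The cases $\gamma_2<1-d$ and $\gamma_3\le1-2d$ are not treated.

**Method for Theorem 1.** At fixed $x/t$, and in the time variable $\log t$, equation (1.1) is the homogeneous Boltzmann equation with a decaying error. We bound the collision frequency by the Fisher information. Its monotonicity for the homogeneous equation is due to Imbert, Silvestre and Villani [11], following Guillen and Silvestre [7]; see [13] for an application to homogeneous continuation.

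Two further ingredients are needed. Lemma 5 controls the effect of the error on the Fisher information without any lower bound on $f$. An $L^1$ estimate on shrinking cones (§4.4) then bounds the derivatives without losing regularity. Differentiating $f^\#$ amounts to using the commuting vector fields of Luk [14].

## 2. Polynomial estimates and proof of Theorem 2

The following properties of the collision laws follow from the formulas in §1.1.

**(P1)** For fixed $\omega$, the collision is a linear involution that conserves momentum and energy and commutes with velocity translations. It preserves $r$. It reverses the sign of $u\cdot\omega$, so it preserves $b$. The induced map $u\mapsto u^*$ is a linear involution, so it preserves Lebesgue measure.

**(P2)** Each $a_j$ depends only on $(u,\omega)$, and $|a_j|\le2r$. Under $(u,\omega)\mapsto(sOu,O\omega)$, with $s\ne0$ and $O\in O(d)$ acting on each component, $b$ is unchanged and $a_j$ becomes $sOa_j$.

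The proofs in this section also apply to the trivial law $v_j^*=v_j$, so they cover the loss terms.

**Lemma 1.** *If $\lambda>-nd$ and $q>d+\max\{\lambda,\lambda/n\}$, then*
$$\iint r^\lambda b\prod_{j=0}^n\langle v-a_j\rangle^{-q}\,d\omega\,du\lesssim\langle v\rangle^{\lambda_+-q}.$$

*Proof.* Note that $q>0$. Write $d\mu=b\,d\omega\,du$. On $\{r\le\langle v\rangle/4\}$ every factor is $\lesssim\langle v\rangle^{-q}$. This region contributes at most $C\langle v\rangle^{nd+\lambda-(n+1)q}\le C\langle v\rangle^{-q}$.

Let $\chi=(d-q)_+$ if $q\ne d$, and let $\chi>0$ be small if $q=d$. Then
$$\int_{|\zeta|\le R}\langle\zeta\rangle^{-q}d\zeta\lesssim R^\chi\qquad(R\ge1/4).$$
Consider a shell $R<r\le2R$, where $R=2^l\langle v\rangle/4$ and $l\ge0$. Fix a permutation $w_0,\dots,w_n$ of the outgoing velocities, and consider the part of the shell where $|w_0|\le\dots\le|w_n|$. There $|w_n|\gtrsim R$ and $\langle w_j\rangle\gtrsim\langle w_j-w_0\rangle$. This part contributes at most $CR^{\lambda-q}K_R$, where
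$$K_R=\int_{r\le2R}\langle w_0\rangle^{-q}P\,d\mu,\qquad P=\prod_{j=1}^{n-1}\langle w_j-w_0\rangle^{-q}.$$

Write $w_0=v-a$ and make the substitution in (P2) with $s\in[1,2]$. The dilation can only decrease $P$, so
$$K_R\le2^{nd}\int_{r\le2R}\langle v-sOa\rangle^{-q}P\,d\mu.$$
Average this inequality over $s$ and $O$. The average of $\langle v-sOa\rangle^{-q}$ is comparable to the mean of $\langle v-\zeta\rangle^{-q}$ over $|a|\le|\zeta|\le2|a|$. This mean is $\lesssim\langle v\rangle^{-q}$ if $|a|\le\langle v\rangle/4$ or $|a|\ge2\langle v\rangle$, and is $\lesssim\langle v\rangle^{\chi-d}$ otherwise. Since $-q\le\chi-d$,
$$K_R\lesssim\langle v\rangle^{\chi-d}\int_{r\le2R}P\,d\mu\lesssim\langle v\rangle^{\chi-d}R^{d+(n-1)\chi}.$$
For the last step we substituted $u\mapsto u^*$. By (P1), $P$ then no longer depends on $\omega$, and $b$ can be integrated out.

If $q>d$, then $\chi=0$ and $\lambda-q+d<0$. If $q\le d$, the hypothesis gives $\lambda-q+d+(n-1)\chi\le\lambda+n\chi<0$. In both cases the sum over shells converges and is $\lesssim\langle v\rangle^{\lambda+n\chi-q}\le\langle v\rangle^{\lambda_+-q}$. ∎

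The next lemma is a variant of an estimate of Bellomo and Toscani [5]. It needs no orthogonality between the $a_j$.

**Lemma 2.** *For $p>1$, $\theta\in[0,1]$ and any interval $J$,*
$$\int_J\prod_{j=0}^n\langle x+ta_j\rangle^{-p}dt\lesssim\langle x\rangle^{-p}|J|^\theta r^{\theta-1}.$$
*Unbounded $J$ is allowed when $\theta=0$.*

*Proof.* The conservation laws give $\sum_j|x+ta_j|^2=\sum_j|x+t(v-v_j)|^2\ge|x|^2$. Also $\sum_{i<j}|a_i-a_j|^2=r^2$. Hence $\max_j\langle x+ta_j\rangle\gtrsim\langle x\rangle+|t|r$, and the integrand is at most
$$C(\langle x\rangle+|t|r)^{-p}\sum_j\langle x+ta_j\rangle^{-p}.$$
This proves the case $\theta=1$.

For $\theta=0$, fix $j$. Where $|t||a_j|\le\langle x\rangle/2$, the $j$th term is $\lesssim\langle x\rangle^{-p}(1+|t|r)^{-p}$. Elsewhere it is $\lesssim\langle x\rangle^{-p}(|a_j|/r)^p\langle x+ta_j\rangle^{-p}$. Since $\int\langle x+ta_j\rangle^{-p}dt\lesssim|a_j|^{-1}$ and $|a_j|\le2r$, both parts integrate to at most $C\langle x\rangle^{-p}/r$. Intermediate values of $\theta$ follow by taking geometric means. ∎

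**Proof of Theorem 2(a).** Apply Lemma 2, then Lemma 1 with $\lambda=\gamma-1+\theta$. For $\theta=0$ and for all small $\theta>0$ this gives
$$\int_J|\mathcal Q^\pm_{n+1,t}(g_0,\dots,g_n)|\,dt\lesssim|J|^\theta\langle x\rangle^{-p}\langle v\rangle^{\theta-q}\prod_j\sup_{t\in J}\|g_j(t)\|_{p,q}.\tag{2.1}$$

Let $\varepsilon=\|f_0\|_{p,q}\le\varepsilon_0$. By (2.1) with $\theta=0$, the map
$$g\mapsto f_0+\sum_{n=1}^2\int_0^t\big[\mathcal Q^+_{n+1,s}(|g|,\dots,|g|)-\mathcal Q^-_{n+1,s}(g,|g|,\dots,|g|)\big]ds\tag{2.2}$$
preserves the ball $\sup_t\|g(t)\|_{p,q}\le2\varepsilon$ and has Lipschitz constant $O(\varepsilon)$ there. For a.e. $z$, its fixed point satisfies $\partial_tg+Rg\ge0$, where the loss frequency $R\ge0$ is integrable in time by (2.1). Hence $g\ge0$, and $g$ solves (1.3).

The quadratic bound and the time integrability follow from (2.1). For two such solutions, (2.1) gives
$$\|(g-\tilde g)(t)-(f_0-\tilde f_0)\|_{p,q}\le\tfrac12\|f_0-\tilde f_0\|_{p,q}$$
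for all $t$. This proves the bi-Lipschitz claim.

For uniqueness, fix a small $\theta>0$ with $q-\theta>q_*$. Let $\tilde g$ solve (1.3) with the same datum and with $\|\tilde g(t)\|_{p,q}$ locally bounded. By (2.1), $\tilde g$ is continuous in time for the norm $\|\cdot\|_{p,q-\theta}$. So $N(T)=\sup_{t\le T}\|\tilde g(t)\|_{p,q-\theta}$ is continuous. Estimate (2.1) for the weight $q-\theta$ gives $N\le\varepsilon_0+C(N^2+N^3)$. By continuity, $N\le2\varepsilon_0$ if $\varepsilon_0$ is small. The contraction estimate in this norm then gives $\tilde g=g$. ∎

**Proof of Theorem 2(b).** Fix $(x,v)$. For $|u|\ge1$ and $0\le t\le1/|u|$, the product in the loss integral (1.2) is at least $c_{x,v}|u|^{-nq}$. The time integral is therefore at least a positive multiple of
$$\int_{|u|\ge1}|u|^{\gamma-1-nq}\Big(\int b\,d\omega\Big)du.$$
The inner integral is homogeneous of degree zero in $u$. So the expression is infinite when the operator is present and $q\le d+(\gamma-1)/n$. For $n=1$ and $p\le1$, use $\int_0^\infty\langle x-tu\rangle^{-p}dt=\infty$. Finally, (a) applied to $f_0=\varepsilon\langle x\rangle^{-p}\langle v\rangle^{-q}$ would give $f^\#\ge f_0/2$, so (a) fails. ∎

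## 3. The binary operator at the critical exponent

From now on $d=3$ and $\gamma_2=-2$. For functions of $w\in\mathbb R^3$, define
$$\nu(F)=\sup_w\int\frac{|F(w_1)|}{|w-w_1|^2}\,dw_1,\qquad I(G)=\int\frac{|\nabla G|^2}{G}.$$
We have
$$\nu(F)\lesssim\|F\|_\infty^{2/3}\|F\|_1^{1/3},\qquad \nu(G)\le I(G).\tag{3.1}$$
The first bound follows by splitting the integral at $|w-w_1|=(\|F\|_1/\|F\|_\infty)^{1/3}$. The second is Hardy's inequality for $\sqrt G\in H^1(\mathbb R^3)$.

**Lemma 3.** *Let $p\ge1$ and $m(w)=\langle(w,y-w/t)\rangle^p$. Uniformly in $y\in\mathbb R^3$ and $t>0$,*
$$\|Q_2^\pm(F_0,F_1)\|_1\lesssim\min\{\nu(F_0)\|F_1\|_1,\ \nu(F_1)\|F_0\|_1\},\tag{3.2}$$
$$\|mQ_2^\pm(F_0,F_1)\|_\infty\lesssim\|mF_0\|_\infty\,\nu(F_1)+\nu(F_0)\,\|mF_1\|_\infty.\tag{3.3}$$

*Proof.* Estimate (3.2) follows from (P1) and Fubini's theorem. The loss part of (3.3) is immediate.

For the gain, put $e_j=|w_j^*-w|/|u|$. These are functions of $u\cdot\omega/|u|$, and $e_0^2+e_1^2=1$. We claim that
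$$m(w)\lesssim e_1m(w_0^*)+e_0m(w_1^*).\tag{3.4}$$
By symmetry assume $e_0\le e_1$, so that $e_1\ge2^{-1/2}$. We have $m=|L|^p$, where $L(w)=(1,w,y-w/t)$ multiplies all distances by the same factor. Since $|w-w_0^*|=e_0|w_0^*-w_1^*|$, we get $|L(w)|\le2|L(w_0^*)|+e_0|L(w_1^*)|$. This proves (3.4).

Next, for $F\ge0$ and $j=0,1$,
$$\iint b\,e_j|u|^{-2}F(w_j^*-w)\,d\omega\,du=\|b\|\int|u|^{-2}F(u)\,du.$$
Indeed, both sides define rotation-invariant measures, and they agree on radial $F$ because $\int_0^\infty e_jF(e_js)\,ds=\int_0^\infty F(s)\,ds$. Combining this identity with (3.4) gives (3.3). ∎

The derivative of $I$ is
$$I'(G)[H]=\int\big(2\nabla\log G\cdot\nabla H-|\nabla\log G|^2H\big).$$
The next lemma and its method are due to Imbert, Silvestre and Villani [11]. We include a proof because we need a borderline case, for polynomially decaying functions.

**Lemma 4.** *If $G\in C^1\cap L^1\cap L^\infty$ is positive and $\nabla\log G$ is bounded, then $I'(G)[Q_2(G,G)]\le0$.*

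*Proof.* Let $F(w,w_1)=G(w)G(w_1)$. Use the coordinates $(w,w_1)=2^{-1/2}(c+\rho\xi,c-\rho\xi)$, with $c\in\mathbb R^3$, $\rho>0$ and $\xi\in\mathbb S^2$. Then $F$ is even in $\xi$. For $\theta\in(0,\pi)$, let $AF(\xi)$ be the mean of $F(\xi')$ over the circle $\xi'\cdot\xi=\cos\theta$, and put $H=\rho^{-2}(AF-F)$. The function $Q_2(G,G)$ is the integral of $\int H\,dw_1$ against a finite nonnegative measure in $\theta$.

Since $\log F$ is Lipschitz, $|AF-F|\lesssim\rho F$ for $\rho\le1$. Hence $|H|+|\nabla H|\lesssim\rho^{-2}(F+AF)$, and $H$ is bounded in $W^{1,1}(\mathbb R^6)$ uniformly in $\theta$. By symmetry, $2I'(G)[\int H\,dw_1]=I'(F)[H]$. It therefore suffices to show that $I'(F)[H]\le0$.

Split the gradient into its components $\nabla_c$, $\rho^{-1}\nabla_\xi$ and $\partial_\rho$, and integrate over $\xi$ at fixed $(c,\rho)$. Put $J=\int|\nabla_\xi F|^2/F\,d\xi$. Let $\iint$ denote integration in $\xi$ of the mean over $\xi'$; this measure is symmetric in $(\xi,\xi')$. Primes denote values at $\xi'$. For $D=\nabla_c$ or $D=\nabla_\xi$, completing the square gives
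$$2D\log F\cdot D(AF-F)-|D\log F|^2(AF-F)\le\frac{|DAF|^2}{AF}-\frac{|DF|^2}{F}.\tag{3.5}$$

*The $c$ component.* The operator $\nabla_c$ commutes with $A$. By (3.5) and Cauchy–Schwarz, this contribution is nonpositive.

*The $\xi$ component.* Since $A$ commutes with rotations, $\nabla_\xi AF(\xi)$ is the mean over $\xi'$ of
$$\cos\theta\,\nabla F(\xi')-(\xi\cdot\nabla F(\xi'))\,\xi',$$
where $\nabla$ is the spherical gradient. The squared length of this vector is $\cos^2\theta\,|\nabla F(\xi')|^2+(\xi\cdot\nabla F(\xi'))^2$. Its mean over $\xi$ at fixed $\xi'$ is $(1-\frac12\sin^2\theta)|\nabla F(\xi')|^2$. By (3.5) and Cauchy–Schwarz, this contribution is at most
$$-\tfrac12\rho^{-4}J\sin^2\theta.\tag{3.6}$$

*The $\rho$ component.* Put $\ell=\partial_\rho\log F$. After symmetrization, this contribution equals
$$-\frac1{2\rho^2}\iint(F+F')(\ell-\ell')^2-\frac2{\rho^3}\iint(\ell-\ell')(F'-F).$$
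Maximizing in $\ell-\ell'$ bounds it by
$$\frac2{\rho^4}\iint\frac{(F'-F)^2}{F+F'}\le\frac4{\rho^4}\iint(\sqrt{F'}-\sqrt F)^2.\tag{3.7}$$
Let $Y_l$ be the component of $\sqrt F$ in the spherical harmonics of degree $l$, and let $P_l$ be the Legendre polynomial. By the Funk–Hecke formula,
$$\iint(\sqrt{F'}-\sqrt F)^2=2\sum_{l\text{ even}}(1-P_l(\cos\theta))\|Y_l\|_2^2.\tag{3.8}$$
For even $l$, the classical cosine expansion reads $P_l(\cos\theta)=\sum_jc_j\cos2j\theta$, with $c_j\ge0$ and $\sum_jc_j=1$. Hence
$$1-P_l(\cos\theta)=2\sum_jc_j\sin^2j\theta\le\Big(2\sum_jc_jj^2\Big)\sin^2\theta=\frac{l(l+1)}4\sin^2\theta.$$
The constant is identified by letting $\theta\to0$ and using $P_l'(1)=l(l+1)/2$. So (3.8) is at most $\frac12\sin^2\theta\,\|\nabla_\xi\sqrt F\|_2^2=\frac18J\sin^2\theta$. Thus (3.7) is at most $\frac12\rho^{-4}J\sin^2\theta$, which cancels against (3.6). ∎

Our solutions may vanish, so we will add a small positive function before taking the Fisher information. The next lemma shows that the cost is a positive power of its size. Fix $p>7$ and put $\varphi(w)=\langle w\rangle^{1-p}$.

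**Lemma 5.** *Let $0\le h\in C^3(\mathbb R^3)$ satisfy $|\partial^\alpha h|\le K\varphi$ for $|\alpha|\le3$. Let $0<\delta\le K$ and $G=h+\delta\varphi$. Then*
$$I(G)\lesssim K,\qquad\int\delta\varphi\,\big(1+|\nabla\log G|^2\big)\lesssim K^{4/5}\delta^{1/5}.$$

*Proof.* By homogeneity take $K=1$. The function $U=G/\varphi\ge\delta$ is bounded together with its derivatives up to order three. Taylor's formula and $U\ge0$ give Glaeser's inequality $|\nabla U|^2\lesssim U$. Since $\nabla\log\varphi$ is bounded, $I(G)\lesssim1$.

Let $\partial$ be a coordinate derivative. Integration by parts gives
$$\int\delta\varphi\,\frac{(\partial U)^2}{U^2}=\int\frac\delta U\,\partial(\varphi\,\partial U)\lesssim\delta^{1/2}+\int\varphi\,\frac\delta U\,|\partial^2U|.$$
Let $\mu>0$. The set $\{U>\mu^2\}$ contributes $O(\delta\mu^{-2})$ to the last integral. On $\{U\le\mu^2\}$ we have $|\partial U|\lesssim\mu$, so
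$$\int_{U\le\mu^2}\varphi\,(\partial^2U)^2\lesssim\int\frac{\varphi\,(\partial^2U)^2}{1+(\partial U/\mu)^2}=-\mu\int\arctan\Big(\frac{\partial U}\mu\Big)\,\partial(\varphi\,\partial^2U)\lesssim\mu.$$
By Cauchy–Schwarz and $\delta/U\le1$, this set contributes $O(\mu^{1/2})$. Take $\mu=\delta^{2/5}$. ∎

## 4. Proof of Theorem 1(a)

Put
$$W=\langle z\rangle^{-p},\qquad\kappa=\min\{1,(5+\gamma_3)/2\}>0,\qquad\sigma=\kappa/20.$$
Constants in this section depend only on $p$, $\gamma_3$ and the kernels.

### 4.1 Continuation by unit time steps

**Lemma 6.** *The following bounds hold for every $p>4$:*
$$\mathcal Q^\pm_{2,t}(W,W)\lesssim\langle t\rangle^{-1}W,\qquad \mathcal Q^\pm_{3,t}(W,W,W)\lesssim\langle t\rangle^{-1-2\kappa}\langle z\rangle W,$$
$$\int_0^\infty\langle t\rangle^\kappa\,\mathcal Q^\pm_{3,t}(W,W,W)\,dt\lesssim W.$$

*Proof.* Let $X=x+tv$ and $B=\langle X/\langle t\rangle\rangle$. For every velocity $v'$,
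$$1+|X-tv'|^2+|v'|^2=B^2\langle\zeta'\rangle^2,\qquad\zeta'=\frac{\langle t\rangle}B\Big(v'-\frac{tX}{\langle t\rangle^2}\Big).$$
Change variables to $\zeta'$ in the collision integral and apply Lemma 1 with $q=p$ and $\lambda=\gamma$. This gives
$$\mathcal Q^\pm_{n+1,t}(W,\dots,W)\lesssim\langle t\rangle^{-3n-\gamma}B^{n(3-p)}\langle z\rangle^{\gamma_+}W.$$
The first two bounds follow, and so does the third when $\gamma_3\le0$.

If $0<\gamma_3\le1$, use $B^{2(3-p)}\le\langle t\rangle^2\langle X\rangle^{-2}$ and $\langle z\rangle\lesssim\langle X\rangle+\langle t\rangle|v|$. The integrand in the third bound is then at most $CW\big(\langle t\rangle^{-3}+|v|\langle x+tv\rangle^{-2}\big)$, whose integral is $O(W)$. ∎

By (1.2) and (P2), the operators $\mathcal Q^\pm$ obey the Leibniz rule for $\partial_z$. By dominated convergence and Lemma 1, they preserve joint continuity in $(t,z)$ for functions bounded by $CW$.

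On an interval $[T,T+1]$, consider functions whose $z$-derivatives up to order three are jointly continuous, with the norm $\sup_t\langle t\rangle^{-\sigma}|g(t)|_{3,p}$. Since $2\sigma\le1$ and $3\sigma\le\kappa$, Lemma 6 shows that the two Duhamel integrals are bounded multilinear maps on this space, uniformly in $T$. So if $\varepsilon_0$ is small and $|g(T)|_{3,p}\le2\varepsilon\langle T\rangle^\sigma$, the contraction principle gives a solution on $[T,T+1]$ of norm at most $4\varepsilon$. It is $C^1$ in $(t,z)$.

The same estimates hold with $|\cdot|_{0,p}$ or $|\cdot|_{0,p-1}$ in place of $|\cdot|_{3,p}$. If $g(T)\ge0$, the modified map (2.2) produces a nonnegative solution in the $|\cdot|_{0,p}$ ball. By uniqueness in that ball, it is the solution just constructed.

By induction on integer $T$, global existence and the bounds in (a) reduce to the following claim. We may assume $\varepsilon>0$.

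**Claim.** *Let $g\ge0$ be such a solution on $[0,T]$, $T\ge1$, with*
$$|g(t)|_{3,p}\le4\varepsilon\langle t\rangle^\sigma.\tag{4.1}$$
*If $\varepsilon_0$ is small, independently of $T$, then the bounds in Theorem 1(a) hold on $[0,T]$, and (4.1) holds with $2$ in place of $4$.*

For $t\le1$ the bounds in (a) follow from (4.1) and Lemma 6. In §§4.2–4.4 we take $1\le t\le T$.

### 4.2 Local profiles

For a function $k(t,x,v)$ and $y\in\mathbb R^3$, define
$$k^{t,y}(w)=k(t,w,y-w/t).$$
Thus $g^{t,y}(w)=f(t,ty,y-w/t)$ is the rescaled velocity distribution at the point $ty$. The substitution $u\mapsto-tu$ in (1.2) gives
$$\big(\mathcal Q_{2,t}^\pm(k_0,k_1)\big)^{t,y}=t^{-1}Q_2^\pm(k_0^{t,y},k_1^{t,y}).\tag{4.2}$$
Fix $y$ and let $h(t)=g^{t,y}$. Then
$$t\,\partial_th=Q_2(h,h)+S,\qquad S=t\,\big(\mathcal Q_{3,t}(g,g,g)\big)^{t,y}+t^{-1}w\cdot(\nabla_vg)^{t,y}.\tag{4.3}$$
For $t\ge1$ we have $\langle(w,y-w/t)\rangle\approx\langle(w,y)\rangle$. Hence (4.1) and Lemma 6 give
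$$|\partial_w^\alpha h|\lesssim\varepsilon t^\sigma\langle(w,y)\rangle^{-p}\quad(|\alpha|\le3),\qquad|S|+|\nabla_wS|\lesssim\varepsilon t^{-15\sigma}\langle(w,y)\rangle^{1-p}.\tag{4.4}$$

### 4.3 The collision frequency

Let $\delta(t)=\varepsilon t^{-15\sigma}$ and $G=h+\delta\varphi$. Then
$$t\,\partial_tG=Q_2(G,G)+\tilde S,\qquad\tilde S=S-15\sigma\delta\varphi-\delta Q_2(h,\varphi)-\delta Q_2(\varphi,G).\tag{4.5}$$
Lemma 1 gives $Q_2^\pm(\varphi,\varphi)\lesssim\varphi$. With (4.4) and the Leibniz rule, this yields
$$|\tilde S|+|\nabla\tilde S|\lesssim t^\sigma\delta\varphi.\tag{4.6}$$
On $[1,T]$ the function $G$ is comparable to $\varphi$, and $\nabla G$, $\partial_tG$, $\partial_t\nabla G$ are $O(\varphi)$. So $I(G)$ may be differentiated in time, and Lemma 4 applies. Using Lemma 5 with $K=C\varepsilon t^\sigma$, we obtain
$$t\frac d{dt}I(G)\le I'(G)[\tilde S]\le Ct^\sigma\int\delta\varphi\,(1+|\nabla\log G|^2)\le Ct^\sigma(\varepsilon t^\sigma)^{4/5}(\varepsilon t^{-15\sigma})^{1/5}\le C\varepsilon t^{-\sigma}.$$
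Lemma 5 also gives $I(G(1))\lesssim\varepsilon$. Integrating in time and using (3.1), we find
$$\nu(g^{t,y})\le I(G(t))\lesssim\varepsilon\qquad\text{uniformly in }y\text{ and }t\in[1,T].\tag{4.7}$$
Since $\sup_v\int|v-v_1|^{-2}f(t,ty,v_1)\,dv_1=t^{-1}\nu(g^{t,y})$, this proves the second bound in (a).

### 4.4 Growth of the weighted norms

Let $N_j(t)=|g(t)|_{j,p}$. We prove by induction on $j\le3$ that
$$N_j(t)\lesssim\varepsilon t^{C\varepsilon}.\tag{4.8}$$
The constant in the exponent increases finitely many times during the proof.

By (4.1) and Lemma 6, the ternary term and its derivatives up to order three have time integrals $O(\varepsilon^3W)$ in absolute value. For $j=0$, (3.3), (4.2) and (4.7) therefore give
$$N_0(t)\lesssim\varepsilon+\varepsilon\int_1^tN_0(s)\,\frac{ds}s.$$
Gronwall's lemma proves (4.8) for $j=0$.

Now let $|\alpha|=j\ge1$ and $k=\partial_z^\alpha g$. Then
$$\partial_tk=\mathcal Q_{2,t}(k,g)+\mathcal Q_{2,t}(g,k)+E,\tag{4.9}$$
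where $E$ collects the ternary terms and the binary terms with lower derivatives. By Lemma 6 and the induction hypothesis,
$$\int_1^t|E(s,z)|\,ds\lesssim W(z)\Big(\varepsilon^3+\int_1^tN_{j-1}^2\,\frac{ds}s\Big)\lesssim\varepsilon t^{C\varepsilon}W(z).\tag{4.10}$$
To apply (3.3) to (4.9), we need a separate bound on $\nu(k^{t,y})$.

**An $L^1$ bound on shrinking cones.** Fix $y$ and define
$$\bar k(t,w)=\sup_{|y'-y|\le2t^{-1/2}}|k^{t,y'}(w)|.$$
If $|y'-y|\le2s^{-1/2}$, then (4.1) and the mean value theorem give
$$0\le g^{s,y'}\le H_s:=g^{s,y}+C\varepsilon\langle w\rangle^{-p}.$$
By (4.7), $\nu(H_s)\lesssim\varepsilon$.

Fix $w$ and put $t_w=\max\{1,|w|^2\}$. At times $s\le t_w$, (4.1) gives $\sup_v|k(s,w,v)|\lesssim\varepsilon\langle w\rangle^{2\sigma-p}$.

Suppose next that $t>t_w$ and $|y'-y|\le2t^{-1/2}$. Put $v=y'-w/t$ and $y_s=v+w/s$. For $t_w\le s\le t$ we have $|w|\le s^{1/2}$, and therefore
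$$|y_s-y|\le2t^{-1/2}+s^{1/2}(s^{-1}-t^{-1})\le2s^{-1/2}.$$
So $|k^{s,y_s}|\le\bar k(s)$ and $g^{s,y_s}\le H_s$ on all of $\mathbb R^3$. Integrate (4.9) at the fixed point $(w,v)$ from $t_w$ to $t$, and use (4.2) at $y_s$ together with (4.10). Combining the two cases, for all $t$ and $w$,
$$\bar k(t,w)\le C\varepsilon t^{C\varepsilon}\langle w\rangle^{2\sigma-p}+\sum_\pm\int_1^t\big[Q_2^\pm(\bar k(s),H_s)+Q_2^\pm(H_s,\bar k(s))\big](w)\,\frac{ds}s.$$
Integrate in $w$ and use (3.2):
$$\|\bar k(t)\|_1\lesssim\varepsilon t^{C\varepsilon}+\varepsilon\int_1^t\|\bar k(s)\|_1\,\frac{ds}s.$$
Hence $\|k^{t,y}\|_1\le\|\bar k(t)\|_1\lesssim\varepsilon t^{C\varepsilon}$, uniformly in $y$.

**The weighted bound.** By (3.1), $\nu(k^{s,y})\lesssim N_j^{2/3}(\varepsilon s^{C\varepsilon})^{1/3}$. Estimates (3.3), (4.2) and (4.7), followed by Young's inequality, give
$$s\,\big|\mathcal Q_{2,s}(k,g)+\mathcal Q_{2,s}(g,k)\big|_{0,p}\lesssim\varepsilon N_j+N_0N_j^{2/3}(\varepsilon s^{C\varepsilon})^{1/3}\lesssim\varepsilon N_j+\varepsilon^2s^{C\varepsilon}.$$
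Together with (4.10), this yields
$$N_j(t)\lesssim\varepsilon t^{C\varepsilon}+\varepsilon\int_1^tN_j(s)\,\frac{ds}s.$$
Gronwall's lemma proves (4.8).

### 4.5 Conclusion and uniqueness

Choose $\varepsilon_0$ so that the exponent in (4.8) is at most $\sigma/2$. Inserting (4.8) into (1.3) and using Lemma 6, we get
$$N_3(t)\le\varepsilon+C\varepsilon^3+C\int_0^t\frac{N_3(s)^2}{\langle s\rangle}\,ds\le\varepsilon+C\varepsilon^2\langle t\rangle^\sigma\le2\varepsilon\langle t\rangle^\sigma.$$
This proves the Claim.

Let $\tilde g$ be another solution of (1.3) with $|\tilde g(t)|_{0,p}$ locally bounded. By the first two bounds of Lemma 6, both solutions are locally Lipschitz in time for $|\cdot|_{0,p-1}$. Suppose they agree on a maximal bounded interval $[0,t_0]$. On a short interval after $t_0$, both satisfy $\langle t\rangle^{-\sigma}|\cdot|_{0,p-1}\le4\varepsilon_0$. The contraction estimate of §4.1 forces them to agree there, a contradiction. ∎

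## 5. Long-time behavior

Estimates (4.3)–(4.7) now hold for all $t\ge1$.

**Proof of Theorem 1(b).** Fix $y$ and regard $G$ as a function of $\tau=\log t$. By (4.5) and (4.6),
$$\partial_\tau G=Q_2(G,G)+\tilde S,\qquad|\tilde S|\lesssim\varepsilon e^{-14\sigma\tau}\varphi.$$

*Compactness.* The operator $Q_2$ conserves mass, momentum and energy, and $\langle w\rangle^2\varphi\in L^1$. So these moments of $G$ converge as $\tau\to\infty$. By (4.7), $\sqrt G$ is bounded in $H^1$. The orbit of $G$ is therefore bounded in $L^3$ and relatively compact in $L^1$. By (3.2), $\|\partial_\tau G\|_1$ is bounded.

*Entropy.* The $L^3$ and second moment bounds, with $|G\log G|\lesssim G^2+G^{3/4}$, show that $\mathcal H(G)=\int G\log G$ is bounded and $L^1$-continuous on the closure of the orbit. Let $F=G\otimes G$, let $F^*$ be its value at the outgoing velocities, and put
$$\mathcal D(G)=\iiint|u|^{-2}b\,(\sqrt{F^*}-\sqrt F)^2\,d\omega\,du\,dw.$$
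The $H$-theorem and the inequality $(a-a')\log(a/a')\ge4(\sqrt a-\sqrt{a'})^2$ give
$$\frac d{d\tau}\mathcal H(G)\le-\mathcal D(G)+\int|\tilde S|\,(1+|\log G|).$$
Since $\delta\varphi\le G\lesssim\varepsilon e^{\sigma\tau}$, the last term is integrable in $\tau$. Hence $\mathcal H(G(\tau))$ converges, and $\int_0^\infty\mathcal D(G)\,d\tau<\infty$.

*Limit points.* Suppose that $G(\tau_i)\to G_\infty$ in $L^1$, with $\tau_i\to\infty$ and $G_\infty\ne0$. Because $\mathcal D(G)$ is integrable, there are times $\tau_i'$ with $\tau_i'-\tau_i\to0$ and $\mathcal D(G(\tau_i'))\to0$. Then $G(\tau_i')\to G_\infty$ as well, and Fatou's lemma gives $\mathcal D(G_\infty)=0$.

We have $P_l(\cos\theta)<1$ for $l\ge1$ and $0<\theta<\pi$. Since $Q_2$ is present, (3.8) shows that $G_\infty\otimes G_\infty$ does not depend on $\xi$. It is classical that $G_\infty$ is then a Maxwellian; we recall Perthame's Fourier argument [15].

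The product $\widehat G_\infty(\eta+\zeta)\widehat G_\infty(\eta-\zeta)$ is radial in $\zeta$. Expanding to second order in $\zeta$ shows that the Hessian of $\log\widehat G_\infty$ is a scalar matrix at each $\eta$ near $0$. This forces the Hessian to be constant. A characteristic function that is Gaussian near $0$ is Gaussian everywhere.

*Convergence.* A Maxwellian is determined by its mass, momentum and entropy. These three quantities converge along the orbit and pass to $L^1$ limits. So the limit point is unique, and it is zero exactly when the limiting mass is zero. Since $\delta\to0$, the profile $g^{t,y}$ converges in $L^1(dw)$ to a Maxwellian or to zero, for every $y$.

By (4.1),
$$|g(t,w,y)-g^{t,y}(w)|\lesssim\varepsilon t^{\sigma-1}\langle(w,y)\rangle^{1-p},$$
so $g(t,\cdot,y)$ has the same limit. Integrating (4.3) in $w$, and using (4.4) and the last display, gives $\|g(t,\cdot,y)\|_1\lesssim\varepsilon\langle y\rangle^{4-p}$ for all $t\ge1$. This is integrable in $y$ because $p>7$. Dominated convergence gives convergence in $L^1(\mathbb R^6)$.

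Finally, by Lemma 6 and (P1), each gain term is integrable on $\mathbb R^6$ and has the same integral as its loss term. So the total mass is conserved. ∎

**Proof of Theorem 1(c).** Choose $0\le\psi\in C_c^\infty$ with $|\psi|_{3,p}=1$, such that $\psi(\cdot,0)$ is radial, nonzero, and has variance greater than $1/(2\alpha_0)$ per coordinate. Take $f_0=\varepsilon\psi$ and $h=g^{t,0}$.

By (4.3) and (4.4), the mass, momentum and energy of $h/\varepsilon$ change by $O(t_0^{-15\sigma})$ on $[t_0,\infty)$. By (1.3) and Lemma 6,
$$|h(t_0,w)/\varepsilon-\psi(w,0)|\lesssim(t_0^{-1}+\varepsilon t_0^{2\sigma})\,\varphi(w).$$
Choose $t_0$ large and then $\varepsilon$ small. As $t\to\infty$, the mass of $h(t)$ then has a positive limit, and its mean variance per coordinate has a limit $\Theta>1/(2\alpha_0)$.

Suppose that $f^\#\le C'e^{-\alpha_0|x|^2}$ for all $t$. Then $h(t,w)\le C'e^{-\alpha_0|w|^2}$, so these moments pass to the $L^1$ limit of $h(t)$. By the proof of (b), that limit is a nonzero Gaussian, and its variance is $\Theta$. Such a Gaussian is not bounded by $C'e^{-\alpha_0|w|^2}$, a contradiction. ∎

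## References

1. I. Ampatzoglou, I. M. Gamba, N. Pavlović, M. Tasković, *Global well-posedness of a binary-ternary Boltzmann equation*, Ann. Inst. H. Poincaré C 39 (2022); arXiv:1910.14476.
2. I. Ampatzoglou, J. K. Miller, N. Pavlović, M. Tasković, *On the global in time existence and uniqueness of solutions to the Boltzmann hierarchy*, arXiv:2402.00765.
3. R. Alonso, I. M. Gamba, *Distributional and classical solutions to the Cauchy Boltzmann problem for soft potentials with integrable angular cross section*, J. Stat. Phys. 137 (2009).
4. C. Bardos, I. M. Gamba, F. Golse, C. D. Levermore, *Global solutions of the Boltzmann equation over $\mathbb R^D$ near global Maxwellians with small mass*, Comm. Math. Phys. 346 (2016).
5. N. Bellomo, G. Toscani, *On the Cauchy problem for the nonlinear Boltzmann equation: global existence, uniqueness and asymptotic stability*, J. Math. Phys. 26 (1985).
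6. S. Chaturvedi, J. Luk, *Linear stability of traveling Maxwellians for Landau equation with very soft potentials*, arXiv:2608.18407.
7. N. Guillen, L. Silvestre, *The Landau equation does not blow up*, Acta Math. 234 (2025).
8. L. He, J.-C. Jiang, *Well-posedness and scattering for the Boltzmann equations: soft potential with cut-off*, arXiv:1705.01212.
9. X. Hu, L. Xiong, Z. Xu, *The binary-ternary Boltzmann equation near equilibrium*, arXiv:2609.22980.
10. R. Illner, M. Shinbrot, *The Boltzmann equation: global existence for a rare gas in an infinite vacuum*, Comm. Math. Phys. 95 (1984).
11. C. Imbert, L. Silvestre, C. Villani, *On the monotonicity of the Fisher information for the Boltzmann equation*, arXiv:2409.01183.
12. X. Li, *Leafwise thermalization near vacuum for the inhomogeneous Landau equation with very soft and Coulomb potentials*, arXiv:2611.18962.
13. S. Liu, H. Peng, J. Zou, *Boltzmann equations with dilatation and shear: global well-posedness and stability*, arXiv:2611.07340.
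14. J. Luk, *Stability of vacuum for the Landau equation with moderately soft potentials*, Ann. PDE 5 (2019).
15. B. Perthame, *Introduction to the collision models in Boltzmann's theory*, in Modeling of Collisions (P.-A. Raviart, ed.), Gauthier-Villars.
16. G. Toscani, *On the nonlinear Boltzmann equation in unbounded domains*, Arch. Rational Mech. Anal. 95 (1986).
17. Wei, Yu, *On the global existence of mild solutions to binary-ternary Boltzmann equation in an integrable space*, as cited in [9].
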